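\documentclass[12pt,a4paper]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[Absolutely summing Toeplitz operators by averaging]{Absolutely summing Toeplitz operators on Fock spaces: a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fock spaces; absolutely summing operators; Toeplitz operators}
\subjclass[2020]{30H20, 47B10, 47B35}

\begin{abstract}
Let $F^p_\varphi$ be the Fock space on $\Cn$ with a weight satisfying $dd^c\varphi\simeq\omega_0$. Hu and Wang proved that a Toeplitz operator $T_\mu$ with positive symbol is $r$-summing on $F^p_\varphi$ exactly when the Berezin transform of $\mu$ lies in $L^\kappa$, for an explicit exponent $\kappa=\kappa(p,r)$. We give a short proof of this theorem, including the norm equivalences, for all $1\le p,r<\infty$. We write $T_\mu$ as an average of operators that factor through one diagonal operator on $\ell^p$, and we estimate that diagonal operator directly. Apart from standard properties of the Bergman kernel, the deepest tool used is Khintchine's inequality.
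\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the theorem of Hu and Wang \cite{HW25} on $r$-summing Toeplitz operators. We fix a real-valued weight $\varphi\in C^2(\Cn)$ such that
$$
c_1\omega_0\le dd^c\varphi\le c_2\omega_0
$$
for some $c_1,c_2>0$, where $d^c=\frac{\sqrt{-1}}4(\bar\partial-\partial)$ and $\omega_0=dd^c|z|^2$. Lebesgue measure is denoted by $dv$, its Lebesgue spaces by $L^p$, and open Euclidean balls by $B(z,\delta)$. The exponent conjugate to $p$ is $p'$.

For $1\le p<\infty$, the Fock space $F^p_\varphi$ consists of the entire functions $f$ for which $\|f\|_{p,\varphi}=\|fe^{-\varphi}\|_{L^p}$ is finite. We put
$$
\langle f,g\rangle=\int_{\Cn}f\,\overline g\,e^{-2\varphi}\,dv,
$$
write $K$ for the reproducing kernel of $F^2_\varphi$, and set $k_z=K(\cdot,z)/\sqrt{K(z,z)}$. A positive Borel measure $\mu$ on $\Cn$ gives rise to the Toeplitz operator
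\begin{equation}\label{toeplitz}
T_\mu f(z)=\int_{\Cn}K(z,w)f(w)e^{-2\varphi(w)}\,d\mu(w),
\end{equation}
and to the Berezin transform\footnote{The factor $e^{-2\varphi}$ is missing from the definition of $\widetilde\mu$ printed in \cite{HW25}. The proofs there use the standard definition, which is the one given here.} and the averaging function
$$
\widetilde\mu(z)=\int_{\Cn}|k_z(w)|^2e^{-2\varphi(w)}\,d\mu(w),\qquad
\widehat\mu_\delta(z)=\mu(B(z,\delta)).
$$

\begin{definition}
Let $1\le r<\infty$. For a finite family $(x_i)$ in a Banach space $X$, put
$$
W_r(x_i)=\sup_{\xi\in X^*,\ \|\xi\|\le1}\Big(\sum_i|\xi(x_i)|^r\Big)^{1/r}.
$$
For a linear map $T$ from $X$ to a Banach space, $\pi_r(T)$ is the smallest $C\in[0,\infty]$ such that $(\sum_i\|Tx_i\|^r)^{1/r}\le C\,W_r(x_i)$ for all finite families. The map $T$ is called $r$-summing if $\pi_r(T)<\infty$.
\end{definition}

We set $\pi_r(T_\mu)=\infty$ if \eqref{toeplitz} does not define an operator on $F^p_\varphi$. One may also define $T_\mu$ first on kernel functions and then extend it by continuity. The proof below covers both conventions, since the necessity part applies \eqref{toeplitz} only to kernel functions, and the sufficiency part shows that \eqref{toeplitz} converges absolutely for every $f\in F^p_\varphi$.

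The $r$-summing operators were introduced by Pietsch \cite{Pi67}, and the diagonal ones between sequence spaces were studied by Garling \cite{Ga74}. Summing Carleson embeddings have been described on Hardy spaces by Lef\`evre and Rodr\'iguez-Piazza \cite{LR18}, on Bergman spaces by He, Jreis, Lef\`evre and Lou \cite{HJL24}, and on weighted Fock spaces by Chen, He and Wang \cite{CHW}. Fan, He, Wang and Zeng \cite{FHWZ} completed Garling's classification and transferred it to Carleson embeddings and Hankel operators on Bergman spaces. Their upper bounds rest on a principle for block-diagonal operators, and their lower bounds on randomization. For Toeplitz operators the result is as follows.

\begin{theorem}[Hu and Wang \cite{HW25}]\label{main}
Let $1\le p,r<\infty$ and $\delta>0$, and put
\begin{equation}\label{kappa}
\kappa=\begin{cases}
2,& 1\le p\le2,\\
p',& p\ge2 \text{ and } 1\le r\le p',\\
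r,& p\ge2 \text{ and } p'\le r\le p,\\
p,& p\ge2 \text{ and } r\ge p.
\end{cases}
\end{equation}
For a positive Borel measure $\mu$ on $\Cn$, the following are equivalent:

{\rm (1)} $T_\mu:F^p_\varphi\to F^p_\varphi$ is $r$-summing;

{\rm (2)} $\widetilde\mu\in L^\kappa$;

{\rm (3)} $\widehat\mu_\delta\in L^\kappa$.

\noindent Moreover,
$$
\pi_r(T_\mu:F^p_\varphi\to F^p_\varphi)\simeq\|\widetilde\mu\|_{L^\kappa}\simeq\|\widehat\mu_\delta\|_{L^\kappa}.
$$
\end{theorem}

The proof in \cite{HW25} treats the four cases separately. It uses Grothendieck's theorem, Pietsch's domination theorem, two theorems on cotype, the theory of order bounded operators, Kouba's theorem on the interpolation of injective tensor products \cite{Ko91}, and the boundedness criteria of Hu and Lv \cite{HL14}. We use none of these. We also need no block-diagonal principle, and we do not invoke Garling's classification.

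Our argument runs as follows. Tile $\Cn$ by cubes and choose one point in each cube at random, with law essentially proportional to $\mu$. Then $T_\mu$ is exactly the expectation of an operator that factors through a fixed diagonal operator on $\ell^p$. In the other direction, averaging over signs extracts from $T_\mu$ a diagonal operator whose entries are values of $\widetilde\mu$. Neither step produces an error term or distinguishes cases. The diagonal operator is then estimated by the inequalities of H\"older and Khintchine, and a splitting of its entries into two factors replaces the interpolation argument.

Several ingredients are known. The comparison with diagonal operators is in the spirit of \cite{LR18,HJL24,CHW,FHWZ}, the last of which is closest to this note. Lemma \ref{sampling} is standard (see \cite{SV12,HL14}), and Lemma \ref{diagonal} is a special case of Garling's theorem. We prove both in full. The proof of Lemma \ref{diagonal} is assembled from classical arguments, including the usual proof that $\ell^1\hookrightarrow\ell^2$ is $1$-summing, and tests of the same kind occur in \cite{HW25}. The extraction of a diagonal goes back to Tong \cite{To70}. Ma, Lu and Zu \cite{MLZ} approximate $T_\mu$ by lattice sums of rank-one operators to study nuclearity. Choosing a random point in each cell is a familiar device, although we have not seen it applied to this problem.

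Section 2 contains the kernel estimates and the two lemmas, and Section 3 proves Theorem \ref{main}. Section 4 records what the same argument gives between different Fock spaces.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $n$, $\varphi$, $\delta$ and the exponents, and $A\simeq B$ if $A\lesssim B\lesssim A$. The norm of $\ell^s$ is $\|\cdot\|_s$. Products and powers of sequences are taken termwise.

\section{Preliminaries}

\subsection{Kernel estimates}
We use three standard facts about $K$, for which we refer to Schuster and Varolin \cite{SV12}. There are $\theta,\rho>0$ such that
\begin{align}
|K(z,w)|e^{-\varphi(z)-\varphi(w)}&\lesssim e^{-\theta|z-w|} &&(z,w\in\Cn),\label{upper}\\
|K(z,w)|e^{-\varphi(z)-\varphi(w)}&\gtrsim 1 &&(|z-w|<\rho),\label{lower}\\
\langle f,K(\cdot,z)\rangle&=f(z) &&(f\in F^p_\varphi,\ 1\le p<\infty).\label{reproducing}
\end{align}
In particular, $K(z,z)\simeq e^{2\varphi(z)}$. For the classical weight $\varphi(z)=\frac a2|z|^2$, the left side of \eqref{upper} and \eqref{lower} is a constant multiple of $e^{-a|z-w|^2/2}$.

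Fix a half-open cube $Q\ni0$ of diameter less than $\min\{\delta,\rho\}$, and tile $\Cn$ by disjoint translates $Q_j=a_j+Q$, $j\ge1$. A \emph{selection} is a sequence $\bw=(w_j)$ with $w_j\in Q_j$ for all $j$. Put $G_j(z)=e^{-\theta|z-a_j|}$. Then
\begin{equation}\label{G}
|k_w(z)|e^{-\varphi(z)}\lesssim G_j(z)\ \ (w\in Q_j),\qquad
\int_{\Cn}G_j\,dv\lesssim1,\qquad \sum_jG_j(z)\lesssim1,
\end{equation}
and the last series converges locally uniformly.

\begin{lemma}\label{sampling}
Let $1\le p<\infty$. For every selection $\bw$, the operators
$$
R_\bw:\ell^p\to F^p_\varphi,\quad R_\bw c=\sum_jc_jk_{w_j},\qquad
S_\bw:F^p_\varphi\to\ell^p,\quad S_\bw f=\big(\langle f,k_{w_j}\rangle\big)_j
$$
satisfy $\|R_\bw\|\lesssim1$ and $\|S_\bw\|\lesssim1$, uniformly in $\bw$.
\end{lemma}

\begin{proof}
By \eqref{G}, the series $R_\bw c$ converges locally uniformly, and H\"older's inequality gives
$$
|R_\bw c|^pe^{-p\varphi}\lesssim\sum_j|c_j|^pG_j,\qquad
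|\langle f,k_{w_j}\rangle|^p\lesssim\int_{\Cn}|f|^pe^{-p\varphi}G_j\,dv.
$$
Integrate the first inequality, sum the second over $j$, and use \eqref{G} again.
\end{proof}

\subsection{Absolutely summing operators}
It follows from the definition that $\pi_r$ is a norm and that $\pi_r(RTS)\le\|R\|\,\pi_r(T)\,\|S\|$. H\"older's inequality gives $\pi_s\le\pi_r$ for $r\le s$; see \cite[Chapter 2]{DJT95}. We also use Khintchine's inequality \cite[1.10]{DJT95}: if $1\le r<\infty$ and $\E_\varepsilon$ is the average over all choices of signs $\varepsilon_j=\pm1$, then
\begin{equation}\label{khintchine}
\Big(\E_\varepsilon\Big|\sum_j\varepsilon_jc_j\Big|^r\Big)^{1/r}\simeq\|c\|_2
\end{equation}
for finite complex sequences $c$, with constants depending only on $r$.

For a bounded sequence $b$, let $D_b$ be the diagonal operator $x\mapsto bx$.

\begin{lemma}\label{diagonal}
Let $1\le p,r<\infty$, and let $\kappa$ be as in \eqref{kappa}. For every bounded sequence $b\ge0$,
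$$
\pi_r(D_b:\ell^p\to\ell^p)\simeq\|b\|_\kappa .
$$
\end{lemma}

\begin{proof}
By monotone convergence, each side is the supremum of its values on the truncations of $b$. So we may assume that $b$ has finite nonempty support $J$. Below, $j$ runs over $J$, and the sequences $u$ and $h$ vanish off $J$.

Put $\alpha=\min\{2,p'\}$ and $\beta=\max\{2,p\}$, and define $t\in[2,\infty]$ by $\frac1t=\max\{\frac1p-\frac12,0\}$. Then $\frac1p=\frac1t+\frac1\beta$ and $\frac1\alpha=\frac1t+\frac1{p'}$. Since $\alpha\le2\le\beta$, H\"older's inequality gives
\begin{equation}\label{holder}
\|hx\|_p\le\|h\|_t\|x\|_2,\qquad \|hy\|_2\le\|h\|_t\|y\|_{p'}.
\end{equation}

(a) \emph{If $p'\le s\le p$, then $\pi_s(D_b)=\|b\|_s$.} Since $s\le p$, any finite family $(x_i)$ in $\ell^p$ satisfies
$$
\sum_i\|bx_i\|_p^s\le\sum_jb_j^s\sum_i|x_i(j)|^s\le\|b\|_s^s\,W_s(x_i)^s .
$$
Since $s\ge p'$, the unit vectors satisfy $W_s(e_j)\le1$, while $\sum_j\|D_be_j\|_p^s=\|b\|_s^s$.

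(b) \emph{We have $\pi_1(D_b)\lesssim\|b\|_\alpha$.} Assume $\|b\|_\alpha=1$, and put $u=b^{\alpha/p'}$ and $h=b^{\alpha/t}$ on $J$. Then $b=hu$ and $\|u\|_{p'}=\|h\|_t=1$. By \eqref{holder} and \eqref{khintchine},
$$
\sum_i\|bx_i\|_p\le\sum_i\|ux_i\|_2\lesssim\E_\varepsilon\sum_i\Big|\sum_j\varepsilon_ju_jx_i(j)\Big|\le W_1(x_i),
$$
because each sequence $\varepsilon u$ is a functional of norm one on $\ell^p$.

(c) \emph{We have $\|b\|_\beta\lesssim\pi_r(D_b)$.} Assume $\|b\|_\beta=1$, and put $h=b^{\beta/t}$ on $J$. Then $\|h\|_t=1$ and $\|bh\|_p=\|b^{\beta/p}\|_p=1$. Apply the definition of $\pi_r$ to the $2^{|J|}$ vectors $\varepsilon h$, whose images all have norm one. By \eqref{khintchine} and \eqref{holder},
$$
1\le\pi_r(D_b)\sup_{\|y\|_{p'}\le1}\Big(\E_\varepsilon\Big|\sum_j\varepsilon_jh_jy_j\Big|^r\Big)^{1/r}
\lesssim\pi_r(D_b)\sup_{\|y\|_{p'}\le1}\|hy\|_2\le\pi_r(D_b).
$$

If $p\ge2$ and $p'\le r\le p$, the lemma is (a). In the other cases it follows from (a)--(c) and the monotonicity of $\pi_r$ in $r$:
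\begin{align*}
p\le2:&\qquad \|b\|_2\lesssim\pi_r(D_b)\le\pi_1(D_b)\lesssim\|b\|_2,\\
p\ge2,\ r\le p':&\qquad \|b\|_{p'}=\pi_{p'}(D_b)\le\pi_r(D_b)\le\pi_1(D_b)\lesssim\|b\|_{p'},\\
p\ge2,\ r\ge p:&\qquad \|b\|_p\lesssim\pi_r(D_b)\le\pi_p(D_b)=\|b\|_p.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $d\nu(w)=K(w,w)e^{-2\varphi(w)}\,d\mu(w)$ and $m_j=\nu(Q_j)$, so that $m_j\simeq\mu(Q_j)$. The theorem follows from the cycle of inequalities
\begin{equation}\label{cycle}
\pi_r(T_\mu)\lesssim\|m\|_\kappa\lesssim\|\widehat\mu_\delta\|_{L^\kappa}\lesssim\|\widetilde\mu\|_{L^\kappa}\lesssim\pi_r(T_\mu),
\end{equation}
in which the value $+\infty$ is allowed. We prove them from left to right.

\subsection{Sufficiency}\label{sufficiency}
Suppose that $\|m\|_\kappa<\infty$, so that $m$ is bounded. Let $f\in F^p_\varphi$. By \eqref{reproducing}, formula \eqref{toeplitz} reads
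$$
T_\mu f(z)=\sum_j\int_{Q_j}\langle f,k_w\rangle\,k_w(z)\,d\nu(w).
$$
By Lemma \ref{sampling} and \eqref{G}, the integrand on $Q_j$ has modulus at most $C\|f\|_{p,\varphi}e^{\varphi(z)}G_j(z)$. Hence the integral converges absolutely and locally uniformly in $z$, and $T_\mu f$ is entire.

Choose a random selection $\bw$ by taking the points $w_j$ independently, with laws $m_j^{-1}\nu|_{Q_j}$. When $m_j=0$, take $w_j=a_j$. By Fubini's theorem,
\begin{equation}\label{average1}
T_\mu f(z)=\E_\bw\sum_jm_j\langle f,k_{w_j}\rangle\,k_{w_j}(z)=\E_\bw\,(R_\bw D_mS_\bw f)(z).
\end{equation}
For a finite family $(f_i)$ in $F^p_\varphi$, the inequalities of Minkowski and Jensen and Lemma \ref{sampling} now give
$$
\sum_i\|T_\mu f_i\|_{p,\varphi}^r\le\E_\bw\sum_i\|R_\bw D_mS_\bw f_i\|_{p,\varphi}^r\lesssim\pi_r(D_m)^r\,W_r(f_i)^r .
$$
Thus $T_\mu$ maps $F^p_\varphi$ into itself, and $\pi_r(T_\mu)\lesssim\pi_r(D_m)\lesssim\|m\|_\kappa$ by Lemma \ref{diagonal}.

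\subsection{Comparison of the averages}
For $z\in Q_j$ we have $Q_j\subset B(z,\delta)$, so $m_j\lesssim\widehat\mu_\delta(z)$. Integrating the $\kappa$-th power over $Q_j$ and summing over $j$ gives $\|m\|_\kappa\lesssim\|\widehat\mu_\delta\|_{L^\kappa}$.

Next, cover $B(0,\delta)$ by finitely many balls $B(\zeta_l,\rho)$. By \eqref{lower} we have $\mu(B(z,\rho))\lesssim\widetilde\mu(z)$, and hence $\widehat\mu_\delta(z)\lesssim\sum_l\widetilde\mu(z+\zeta_l)$. Therefore $\|\widehat\mu_\delta\|_{L^\kappa}\lesssim\|\widetilde\mu\|_{L^\kappa}$.

\subsection{Necessity}\label{necessity}
Suppose that $\pi_r(T_\mu)<\infty$, and fix a selection $\bw$. By \eqref{reproducing} and \eqref{toeplitz}, the operator $U=S_\bw T_\mu R_\bw$ on $\ell^p$ has diagonal entries
$$
\langle T_\mu k_{w_j},k_{w_j}\rangle=\frac{T_\mu k_{w_j}(w_j)}{\sqrt{K(w_j,w_j)}}=\widetilde\mu(w_j).
$$
Fix $N$, let $b=(\widetilde\mu(w_1),\dots,\widetilde\mu(w_N),0,\dots)$, and let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_N,0,\dots)$ run over all choices of signs. Since $\E_\varepsilon\,\varepsilon_i\varepsilon_j=0$ for $i\ne j$,
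\begin{equation}\label{average2}
D_b=\E_\varepsilon\,D_\varepsilon UD_\varepsilon .
\end{equation}
Lemma \ref{diagonal}, the triangle inequality for $\pi_r$ and Lemma \ref{sampling} give
$$
\|b\|_\kappa\lesssim\pi_r(D_b)\le\pi_r(U)\lesssim\pi_r(T_\mu),
$$
uniformly in $N$ and $\bw$. Let $N\to\infty$, take $w_j=a_j+\zeta$ with $\zeta\in Q$, and integrate in $\zeta$. We obtain
$$
\int_{\Cn}\widetilde\mu^{\,\kappa}\,dv=\int_Q\sum_j\widetilde\mu(a_j+\zeta)^\kappa\,dv(\zeta)\lesssim\pi_r(T_\mu)^\kappa .
$$
This proves \eqref{cycle}, and with it Theorem \ref{main}. \qed

\section{Further Remarks}

Section 4 of \cite{HW25} asks when $T_\mu$ is $r$-summing between two different Fock spaces. The identities \eqref{average1} and \eqref{average2} do not involve the exponents, so they reduce this question to sequence spaces. We keep the notation of Section 3, and we set $\pi_r(D_m)=\infty$ if $m$ is not a bounded sequence.

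\begin{proposition}\label{offdiagonal}
For $1\le p,q,r<\infty$ and every positive Borel measure $\mu$,
$$
\pi_r(T_\mu:F^p_\varphi\to F^q_\varphi)\simeq\pi_r(D_m:\ell^p\to\ell^q).
$$
\end{proposition}

\begin{proof}
For the upper bound, repeat Subsection \ref{sufficiency} with $R_\bw$ acting from $\ell^q$ to $F^q_\varphi$, omitting the final appeal to Lemma \ref{diagonal}. For the lower bound, let $S_\bw$ act from $F^q_\varphi$ to $\ell^q$ in Subsection \ref{necessity}. Then \eqref{average2} gives $\pi_r(D_b:\ell^p\to\ell^q)\lesssim\pi_r(T_\mu)$. Since $Q_j\subset B(w_j,\rho)$, we have $m_j\lesssim\widetilde\mu(w_j)=b_j$ for $j\le N$. The same bound therefore holds for every truncation of $m$, and hence for $m$ by monotone convergence.
\end{proof}

The right side of Proposition \ref{offdiagonal} has been determined for all exponents in \cite{Ga74} and \cite[Part I]{FHWZ}. It is equivalent to a Lebesgue norm of $m$, or to an Orlicz norm in one borderline range. Together with those results, the proposition answers the question of Hu and Wang in terms of the masses $\mu(Q_j)$.

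\end{document}
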